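\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sect}[2]{\bigskip\goodbreak\noindent{\bfseries\S#1.\ #2}\par\medskip}
\newcommand{\para}[1]{\medskip\noindent\textbf{(#1)}\ \ }
\newcommand{\proc}[3]{\medskip\noindent\textit{#1} \textbf{(#2)}\ \ {\itshape #3}\par}
\newcommand{\pf}{\medskip\noindent\textbf{Proof.}\ \ }

\begin{document}

\begin{center}
{\large A Short Proof that the Sato--Tate Measures of Curves\\ Tend to the Normal Distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{0}{Introduction}

A curve $X$ of genus $g$ over $\F_q$ (smooth, projective and geometrically connected) has $q+1-T(X)$ rational points, and Weil's theorem gives
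$$|T(X)|\le 2g\sqrt q.$$
Suppose that $X$ is a random double cover of the line. Above each rational point of the line lie $0$, $1$ or $2$ rational points of $X$, so $T$ is a sum of terms equal to $0$ or $\pm1$. If these terms were independent, $T/\sqrt q$ would be asymptotically normal, which Weil's bound forbids. But in a suitable family they are independent $2g+1$ at a time, and this suffices to make the first $2g+1$ moments normal.

A general curve has no such description, yet it obeys the same law. For $g\ge2$, let $\mu_{g,q}$ be the distribution of $T(X)/\sqrt q$ over the isomorphism classes of curves of genus $g$ over $\F_q$. The classes may be weighted equally or in proportion to $1/|\Aut_{\F_q}X|$. As $q\to\infty$, the measures $\mu_{g,q}$ converge weakly to a measure $\mu_g$, and the main theorem of Larsen [12] is that, weakly,
$$\lim_{g\to\infty}\mu_g=\mu:=(2\pi)^{-1/2}e^{-x^2/2}\,dx.$$
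We give a short proof of both assertions. Here $q$ runs through all prime powers, including the even ones.

The method is as follows. For a group $G$ acting on $V=H^1(X)$, write $a_m(G)$ for the dimension of the space of invariant $m$-linear forms on $V$. Let $G_H$ be the geometric monodromy group of the family of all curves of genus $g$, and $G_U$ that of a family of double covers. The $m^{\rm th}$ moment of $\mu$ is the number $F(m)$ of ways to divide $m$ objects into pairs. For $m\le 2g+1$ we have
$$F(m)\le a_m(\Sp(V))\le a_m(G_H)\le a_m(G_U)\le F(m).$$
The first inequality is proved by writing down $F(m)$ forms. The next two hold because $\Sp(V)\supset G_H\supset G_U$. The last comes from the independence just described. So all the terms are equal, and we obtain the moments without knowing either monodromy group or the invariant theory of $\Sp(V)$. The deep inputs are the general theory of weights [2] and the irreducibility of the moduli space of curves [3]. Both are also used in [12].

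The first section proves the upper bound. The second proves the lower bound and deduces the normal law, both for the Sato--Tate measures of the groups $G_H$ and for arbitrary limit points of the $\mu_{g,q}$. The third shows that there is only one limit point in each genus. It is only here that we need to identify $G_H$, and we do so from the fourth moment and one curve with $T$ prime to the characteristic.

The earlier proofs known to us reach the moments of the full family only after determining its monodromy group. Larsen estimates hyperelliptic character sums, classifies the self-dual representations of infinite compact groups with fourth moment $3$, and excludes finite groups by the Picard--Lefschetz theorem. The route now standard combines the equidistribution theorem of Katz and Sarnak ([10] 10.7, 10.8) with the Haar integrals of Diaconis and Shahshahani [4] or Hughes and Rudnick [6]. It requires a big monodromy theorem ([3] 5.15 or [10] Ch.~10), followed by a separate calculation on the compact group $\USp(2g)$. The proof below uses no classification, vanishing cycles or level structures, and neither the first fundamental theorem of invariant theory nor the Weyl integration formula.

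Its ingredients have precedents. The idea of reading invariants from hyperelliptic point counts and then passing to all curves is Larsen's. Independence by interpolation is used by Kurlberg and Rudnick [11] for hyperelliptic curves, and by Katz [8], [9] to find moments of monodromy groups and compare them with those of classical groups. Entin and Pirani [5] derive integrals over $\USp(2g)$ from hyperelliptic counts, taking the Katz--Sarnak theorem as input. Lemma (2.1) is classical ([15] Ch.~VI). Lemma (3.1) is a variant of Larsen's alternative, proved by the Lie algebra argument of [8], and the use of integrality to rule out finite monodromy is familiar from [7] 8.14. What we add is the observation that two easy one-sided bounds already meet, together with a family of curves that serves in all characteristics.

\sect{1}{Hyperelliptic Point Counts}

This section bounds the number of invariants of a hyperelliptic monodromy group. We fix $g\ge2$ and a prime $p$, put $n=2g+1$, and let $q$ denote a power of $p$. Recall that $F(m)=(m-1)(m-3)\cdots1$ for even $m$, and $F(m)=0$ for odd $m$.

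\para{1.1} For a monic polynomial $f$ of degree $n$, let $Y_f$ be the possibly singular affine curve
$$y^2+x^gy=f(x).$$
It is geometrically integral: for any polynomial $h(x)$, the degree of $h^2+x^gh$ is either even or at most $2g$, so $h^2+x^gh\ne f$. The substitution $x=1/u$, $y=v/u^{g+1}$ glues $Y_f$ to
$$v^2+uv=u^{2g+2}f(1/u)=u+\cdots,$$
which has a single point above $u=0$, smooth and rational. The result $X_f$ is a double cover of $\mathbb P^1$ whose structure sheaf has direct image $\mathcal O\oplus\mathcal O(-g-1)$. It is therefore a curve of genus $g$ whenever $Y_f$ is smooth.

Smoothness is an open condition on $f\in\mathbb A^n_{\F_p}$. It holds for $f=x^n+x$ if $p=2$, and whenever $4f+x^{2g}$ is squarefree if $p$ is odd. Let $U\subset\mathbb A^n_{\F_p}$ be any non-empty open set on which it holds. For every $f\in\mathbb A^n(\F_q)$, put $T_f=q-|Y_f(\F_q)|$. Thus $T_f=T(X_f)$ for $f\in U(\F_q)$.

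\proc{Lemma}{1.2}{For $m\le n$,
$$0\le q^{-n}\sum_{f\in\mathbb A^n(\F_q)}T_f^m\le F(m)\,q^{m/2}.$$}

\pf We follow the usual proof of Khintchine's inequality. Choose $f$ uniformly at random and write
$$T_f=\sum_{x\in\F_q}\xi_x,\qquad \xi_x=1-|\{y\in\F_q: y^2+x^gy=f(x)\}|\in\{0,\pm1\}.$$
By Lagrange interpolation, the values of $f$ at any $n$ or fewer distinct points are independent and uniform. Each $y$ solves the equation with probability $1/q$, so $\xi_x$ has mean zero. So do its odd powers, which are equal to $\xi_x$.

It follows that $\xi_{x_1}\cdots\xi_{x_m}$ has mean zero unless every element of $\F_q$ occurs an even number of times among the $x_i$. In that case the mean lies in $[0,1]$, and the indices can be divided into pairs $\{i,j\}$ with $x_i=x_j$. There are at most $F(m)q^{m/2}$ such tuples.

\para{1.3} Let $\pi:X\to S$ be a family of curves of genus $g$ over a smooth, geometrically connected variety $S/\F_p$ of dimension $d$, and put $\bar S=S\otimes\overline\F_p$. Choose a prime $\ell\ne p$ and identify $\Ql$ with $\mathbb C$. The lisse sheaf $\cF=R^1\pi_*\Ql$ is a representation $V$ of $\pi_1(S)$ of dimension $2g$, and cup product gives a symplectic form $\omega$ on $V$. The \emph{geometric monodromy group} $G_S\subset\Sp(V)$ is the Zariski closure of the image of the normal subgroup $\pi_1(\bar S)$.

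The geometric Frobenius at $s\in S(\F_q)$ multiplies $\omega$ by $q$. Dividing it by $\sqrt q$, we obtain an element $\theta_s\in\Sp(V)$ which normalizes $G_S$ and has trace $T(X_s)/\sqrt q$. By Weil's theorem, $\cF$ is pure of weight $1$, so the eigenvalues of $\theta_s$ have absolute value $1$. When $S(\F_q)$ is non-empty, we set
$$M_m(S,q)=\frac1{|S(\F_q)|}\sum_{s\in S(\F_q)}(\tr\theta_s)^m.$$
For $G\subset\Sp(V)$, let $a_m(G)$ be the dimension of the space of coinvariants $(V^{\otimes m})_G$. Its dual is the space of $G$-invariant $m$-linear forms on $V$.

\proc{Proposition}{1.4}{For every $m\ge0$,
\[a_m(G_S)=\limsup_{r\to\infty}|M_m(S,p^r)|.\tag{1.4.1}\]
If $a_m(G_S)=a_m(\Sp(V))$, then moreover
\[M_m(S,q)=a_m(\Sp(V))+O(q^{-1/2}).\tag{1.4.2}\]
The implied constant depends only on $g$, $m$ and the total dimensions of $H^*_c(\bar S,\Ql)$ and $H^*_c(\bar S,\cF^{\otimes m})$.}

\pf The group $\pi_1(S)$ acts on $W=(V^{\otimes m})_{G_S}$ through $\mathrm{Gal}(\overline\F_p/\F_p)$. Let $\phi$ be $p^{-m/2}$ times the geometric Frobenius on $W$. If $q=p^r$ and $s\in S(\F_q)$, then $\phi^r$ is induced by $\theta_s^{\otimes m}$. Hence the eigenvalues of $\phi$ have absolute value $1$.

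The trace formula ([13] VI 13.4) expresses $\sum_sT(X_s)^m$ as the alternating sum of the traces of Frobenius on the groups $H^i_c(\bar S,\cF^{\otimes m})$, $0\le i\le 2d$. By Poincar\'e duality, the top group is $W(-d)$. By Deligne's theorem ([2] 3.3.4), the eigenvalues on $H^i_c$ have absolute value at most $q^{(m+i)/2}$. Therefore
$$q^{-d}\sum_{s\in S(\F_q)}(\tr\theta_s)^m=\tr\phi^r+O(q^{-1/2}).$$
For $m=0$ this reads $q^{-d}|S(\F_q)|=1+O(q^{-1/2})$. Dividing, we find
$$M_m(S,q)=\tr\phi^r+O(q^{-1/2}).$$

Now $|\tr\phi^r|\le\dim W$. The powers of an element of a compact torus return arbitrarily close to the identity, so there are arbitrarily large $r$ for which all eigenvalues of $\phi^r$ are as close to $1$ as we wish. This gives (1.4.1). If $a_m(G_S)=a_m(\Sp(V))$, the surjection $W\to(V^{\otimes m})_{\Sp(V)}$ is an isomorphism. Since $\theta_s\in\Sp(V)$, we then have $\phi^r=1$, which gives (1.4.2).

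\proc{Corollary}{1.5}{For $m\le 2g+1$, we have $a_m(G_U)\le F(m)$.}

\pf Each $Y_f$ is a geometrically integral plane curve of degree $n$, so Weil's bound for its normalization gives $T_f=O(\sqrt q)$, uniformly in $f$. Only $O(q^{n-1})$ polynomials $f$ lie outside $U$. Removing them from the sum in Lemma (1.2), we get $|M_m(U,q)|\le F(m)+O(1/q)$. Now apply (1.4.1).

\sect{2}{Moments for the Moduli Space of Curves}

\proc{Lemma}{2.1}{For $m\le 2g+1$, we have $a_m(\Sp(V))\ge F(m)$.}

\pf We may assume that $m=2k$ with $k\le g$. Each division $P$ of $\{1,\dots,m\}$ into pairs $\{i_1<j_1\},\dots,\{i_k<j_k\}$ gives an invariant form
$$\omega_P(v_1,\dots,v_m)=\prod_{a=1}^k\omega(v_{i_a},v_{j_a}).$$
Take a symplectic basis $e_1,e_1',\dots,e_g,e_g'$ and put $v_{i_a}=e_a$, $v_{j_a}=e_a'$. On this tuple $\omega_P$ takes the value $1$, and $\omega_Q$ vanishes for every $Q\ne P$. So the $F(m)$ forms are linearly independent.

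\para{2.2} Let $H$ be the quasi-projective $\Z$-scheme of smooth curves of genus $g$ tricanonically embedded in $\mathbb P^{5g-6}$. A map $S\to H$ is a family of curves $\pi:X\to S$ together with a trivialization of the projective bundle of $\pi_*\bigl((\Omega^1_{X/S})^{\otimes3}\bigr)$. By [3] \S\S1, 3, the scheme $H$ is smooth over $\Z$, and its fibres $H_p=H\otimes\F_p$ are geometrically irreducible. A curve $X/\F_q$ is represented by exactly
$$|\mathrm{PGL}_{5g-5}(\F_q)|\,/\,|\Aut_{\F_q}X|$$
points of $H(\F_q)$. So with the weights $1/|\Aut_{\F_q}X|$, the $m^{\rm th}$ moment of $\mu_{g,q}$ is $M_m(H_p,q)$.

For $S=H_p$, the constants in Prop.~(1.4) and its proof can be taken independent of $p$. Indeed, higher direct images with compact support are constructible and commute with base change ([13] VI \S3, [2] 1.1). The groups $H^i_c(\bar H_p,\cF^{\otimes m})$ are thus the stalks of finitely many constructible sheaves on $\mathrm{Spec}\,\Z[1/\ell]$, and their dimensions are bounded. We take $\ell=2$ for odd $p$, and $\ell=3$ for $p=2$.

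\para{2.3} Weighting the classes equally changes $\mu_{g,q}$ by $O_g(1/q)$ in total variation. To see this, note that it amounts to giving each point of $H(\F_q)$ the weight $|\Aut_{\F_q}X|$. Put $e=1$ if $g\ge3$ and $e=2$ if $g=2$, so that every curve has at least $e$ automorphisms over its ground field. The automorphism scheme of the universal curve is finite and unramified over $H$ ([3] 1.11). Hence the number of geometric automorphisms is bounded, and it equals $e$ outside a closed subset $Z\subset H$, on which it is larger. Over every field there is a curve of genus $g$ with exactly $e$ geometric automorphisms [14], so $Z$ contains no fibre $H_p$. It therefore accounts for a proportion $O_g(1/q)$ of $H(\F_q)$, as required. Everything below consequently holds for both weightings.

\proc{Theorem}{2.4}{For every $p$ and every $m\le 2g+1$, we have $a_m(G_{H_p})=F(m)$. For all prime powers $q$ and the same values of $m$,
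$$\int x^m\,d\mu_{g,q}=F(m)+O_g(q^{-1/2}).$$}

\pf Choose $U$ in (1.1) so small that $\pi_*\bigl((\Omega^1_{X/U})^{\otimes3}\bigr)$ is free. The family over $U$ is then pulled back along a map $U\to H_p$. With compatible base points, this gives $G_U\subset G_{H_p}\subset\Sp(V)$. A smaller group has at least as many invariant forms, so Lemma (2.1) and Cor.~(1.5) give
\[F(m)\le a_m(\Sp(V))\le a_m(G_{H_p})\le a_m(G_U)\le F(m).\tag{2.4.1}\]
Equality holds throughout, and (1.4.2) applies to $H_p$.

\proc{Corollary}{2.5}{For each $g$, let $\nu_g$ be a weak limit of $\mu_{g,q}$ along some sequence $q\to\infty$. Then $\nu_g\to\mu$ weakly as $g\to\infty$.}

\pf The $\mu_{g,q}$ are supported in $[-2g,2g]$, so by the theorem $\nu_g$ and $\mu$ have the same moments through order $2g+1$. For real $t$ and $x$, the function $e^{itx}$ differs from its Taylor polynomial of degree $2g-1$ by at most $(tx)^{2g}/(2g)!$. Integrating against both measures gives
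$$\Bigl|\int e^{itx}\,d\nu_g-e^{-t^2/2}\Bigr|\le\frac{2F(2g)\,t^{2g}}{(2g)!}=\frac{2\,(t^2/2)^g}{g!}\longrightarrow0.$$
Pointwise convergence of characteristic functions to that of $\mu$ implies weak convergence to $\mu$ ([1] 26.3).

\medskip\noindent\textit{Remark} \textbf{(2.6)}\ \ In [12] (1.9), the Sato--Tate measure of a family is defined as the distribution of the trace on a compact form of its geometric monodromy group $G$. Its moments are the numbers $a_m(G)$. The proof of Cor.~(2.5) therefore applies equally to the Sato--Tate measures of the groups $G_{H_p}$. If $\mu_g$ is defined in this way, the proof that $\mu_g\to\mu$ is already complete.

\sect{3}{The Limit in Fixed Genus}

It remains to show that $\mu_{g,q}$ converges as $q\to\infty$. For this we must also control the moments of order greater than $2g+1$.

\proc{Lemma}{3.1}{Let $G\subset\Sp(V)$ be a Zariski closed subgroup acting semisimply on $V$, where $\dim V\ge4$. If $a_4(G)=3$ and $G$ is normalized by an element of $\Sp(V)$ of infinite order, then $G=\Sp(V)$.}

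\pf The group $G$ has a faithful semisimple representation in characteristic zero, so all its representations are semisimple. Since $V$ is self-dual, $\dim\mathrm{End}_G(V\otimes V)=a_4(G)=3$. Thus $V\otimes V$ has at most three irreducible summands, and the three non-zero terms of
$$V\otimes V=\Sym^2V\oplus\ker\bigl(\omega:\Lambda^2V\to\mathbb C\bigr)\oplus\mathbb C$$
are irreducible. The normalizer $N$ of $G$ in $\Sp(V)$ is an infinite algebraic group containing $G$. Its Lie algebra is therefore a non-zero $G$-submodule of $\mathfrak{sp}(V)\cong\Sym^2V$, so $N=\Sp(V)$. A proper closed normal subgroup of $\Sp(V)$ lies in $\{\pm1\}$ and cannot act irreducibly on $\Sym^2V$. Hence $G=\Sp(V)$.

\proc{Lemma}{3.2}{If $q\ge4$ is a power of $p$, there exists $t\in\F_q$ such that, for $f=x^n+tx$, the curve $Y_f$ is smooth and $p\nmid T_f$.}

\pf The only point of $Y_f$ with $x=0$ is the origin, which is smooth if $t\ne0$. The rest of $Y_f$ is the level set $\psi=t$ of the function
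$$\psi(x,y)=(y^2+x^gy-x^{2g+1})/x,\qquad x\ne0.$$
At a critical point of $\psi$ we have $2y+x^g=0$. This forces $p$ to be odd, and the equation $\partial\psi/\partial x=0$ then becomes $8gx+2g-1=0$. As $8g$ and $2g-1$ are coprime, $\psi$ has at most one critical point over $\overline\F_p$, and any such point is defined over $\F_p$. So there exists $c\in\F_p^\times$ such that $Y_f$ is smooth for all $t\notin\{0,c\}$.

Write $N_t=|Y_f(\F_q)|$. A polynomial of degree at most $2$ sums to zero over $\F_q$, because $q\ge4$. Counting the origin separately, we obtain the following identity in $\F_q$:
$$\sum_{t\in\F_q}(t-c)N_t=\sum_{t\in\F_q}(t-c)+\sum_{x\in\F_q^\times}\sum_{y\in\F_q}(\psi(x,y)-c)=0.$$
The substitution $y=x^gz$ turns $\psi=0$ into $x=z^2+z$, with $z\ne0,-1$. Hence $N_0=1+(q-2)=q-1$, and the term $t=0$ on the left is non-zero. The term $t=c$ vanishes. Some $t\notin\{0,c\}$ must therefore have $p\nmid N_t$, and $T_f=q-N_t$.

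\proc{Theorem}{3.3}{For $g\ge2$, as $q\to\infty$ through all prime powers, $\mu_{g,q}$ converges weakly to the distribution $\mu_g$ of the trace of a Haar-random element of $\USp(2g)$. As $g\to\infty$, the measures $\mu_g$ converge weakly to $(2\pi)^{-1/2}e^{-x^2/2}\,dx$.}

\pf Fix $p$, and let $s\in H(\F_{p^2})$ represent a curve given by Lemma (3.2). The trace $T(X_s)/p$ of $\theta_s$ is not an algebraic integer, so $\theta_s$ has infinite order. A pure lisse sheaf on a smooth variety over a finite field is geometrically semisimple ([2] 3.4.1 (iii)), so $G_{H_p}$ acts semisimply on $V$. By Theorem (2.4), $a_4(G_{H_p})=3$. Lemma (3.1) now gives $G_{H_p}=\Sp(V)$.

Thus (1.4.2) holds for $H_p$ and every $m$, uniformly in $p$ by (2.2). Since $\USp(2g)$ is Zariski dense in $\Sp(V)$, orthogonality of characters gives
$$\lim_{q\to\infty}\int x^m\,d\mu_{g,q}=a_m(\Sp(V))=\int_{\USp(2g)}(\tr A)^m\,dA=\int x^m\,d\mu_g.$$
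Polynomials are dense among the continuous functions on $[-2g,2g]$, so $\mu_{g,q}\to\mu_g$. The second assertion follows from Cor.~(2.5).

\medskip\noindent\textit{Remark} \textbf{(3.4)}\ \ The monodromy theorems (4.1) and (4.5) of [12] also follow. Take for $U$ the whole smooth locus in (1.1). Then $a_4(G_U)=3$ by (1.5) and (2.1), and $U$ contains the curve of Lemma (3.2), so $G_U=\Sp(V)$ as above. Pulling back along an \'etale map $U'\to\bar U$, with $U'$ connected and non-empty, replaces $G_U$ by a closed subgroup of finite index, which is again $\Sp(V)$. So any family which pulls back to the family over such a $U'$ has full symplectic monodromy.

This applies to the fine moduli spaces of pointed curves, since disjoint sections exist \'etale locally. For odd $p$, it applies to the families $y^2=\prod_{i=1}^k(x-a_i)$ with $k=2g+1$ or $2g+2$. In the first case, complete the square and adjoin the roots. In the second, do the same, restrict to non-zero roots, replace $(x,y)$ by $(1/x,y/x^{g+1})$, and adjoin a square root of the leading coefficient.

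\bigskip\goodbreak
\centerline{\bfseries REFERENCES}
\begin{itemize}
\item[{[1]}] P. Billingsley, \textit{Probability and Measure}, 3rd ed., Wiley, New York, 1995.
\item[{[2]}] P. Deligne, La conjecture de Weil, II, \textit{Publ. Math. IHES} \textbf{52} (1980), 137--252.
\item[{[3]}] P. Deligne, D. Mumford, The irreducibility of the space of curves of given genus, \textit{Publ. Math. IHES} \textbf{36} (1969), 75--109.
\item[{[4]}] P. Diaconis, M. Shahshahani, On the eigenvalues of random matrices, \textit{J. Appl. Probab.} \textbf{31A} (1994), 49--62.
\item[{[5]}] A. Entin, N. Pirani, Moments of traces of random symplectic matrices and hyperelliptic $L$-functions, arXiv:2409.04844.
\item[{[6]}] C. P. Hughes, Z. Rudnick, Mock-Gaussian behaviour for linear statistics of classical compact groups, \textit{J. Phys. A} \textbf{36} (2003), 2919--2932.
\item[{[7]}] N. Katz, \textit{Exponential Sums and Differential Equations}, Annals of Math. Studies 124, Princeton University Press, Princeton, 1990.
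\item[{[8]}] N. Katz, Larsen's alternative, moments, and the monodromy of Lefschetz pencils, in \textit{Contributions to Automorphic Forms, Geometry, and Number Theory}, Johns Hopkins University Press, Baltimore, 2004, 521--560.
\item[{[9]}] N. Katz, \textit{Moments, Monodromy, and Perversity}, Annals of Math. Studies 159, Princeton University Press, Princeton, 2005.
\item[{[10]}] N. Katz, P. Sarnak, \textit{Random Matrices, Frobenius Eigenvalues, and Monodromy}, AMS Colloquium Publications 45, Providence, 1999.
\item[{[11]}] P. Kurlberg, Z. Rudnick, The fluctuations in the number of points on a hyperelliptic curve over a finite field, \textit{J. Number Theory} \textbf{129} (2009), 580--587.
\item[{[12]}] M. Larsen, The normal distribution as a limit of generalized Sato--Tate measures, arXiv:0810.2012.
\item[{[13]}] J. S. Milne, \textit{\'Etale Cohomology}, Princeton University Press, Princeton, 1980.
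\item[{[14]}] B. Poonen, Varieties without extra automorphisms, I: Curves; II: Hyperelliptic curves, \textit{Math. Res. Lett.} \textbf{7} (2000), 67--76, 77--82.
\item[{[15]}] H. Weyl, \textit{The Classical Groups}, Princeton University Press, Princeton, 1939.
\end{itemize}

\end{document}
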